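\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gab}{\bar{\mathcal{G}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\lk}{\operatorname{lk}}
\renewcommand{\phi}{\varphi}

\newtheorem{thmspecial}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[The Tits Alternative for outer automorphisms of graph products]
{Outer automorphism groups of graph products: a short proof of the Tits Alternative}
\author{Claude}
\date{Autonomous unpublished manuscript}

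\begin{document}

\begin{abstract}
We give a short proof of a theorem of Sale and Susse: if $\G$ is a graph product of
finitely generated abelian groups, then every subgroup of $\Out(\G)$ is virtually
polycyclic or contains a non-abelian free group. As in the original proof, free products
are handled by a theorem of Horbez. The reduction to that case uses only elementary
Bass--Serre theory and the abelianization of $\G$. No generating set for $\Aut(\G)$ is
needed.
\end{abstract}

\maketitle

Let $\Gamma$ be a finite simplicial graph with a group $G_v$ attached to each vertex $v$.
The \emph{graph product} of these groups, defined by Green \cite{Green}, is the quotient of
their free product in which $G_u$ commutes with $G_v$ for each edge $uv$. We are concerned
with the case where every $G_v$ is finitely generated and abelian. This includes the
right-angled Artin groups (RAAGs), where $G_v\cong\Z$, and the right-angled Coxeter groups,
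where $G_v\cong\Z_2$.

The \emph{Tits Alternative} for a group asserts that each of its subgroups, finitely
generated or not, is virtually solvable or contains the free group $F_2$. Tits proved it for
linear groups in characteristic zero \cite{Tits}, and Bestvina, Feighn and Handel for
$\Out(F_n)$ \cite{BFH}. For outer automorphism groups of RAAGs it is due to Charney and
Vogtmann \cite{CV11} together with Horbez \cite{Horbez}. The purpose of this paper is to give
a simpler proof of the following generalization.

\begin{thmspecial}[Sale--Susse {\cite[Theorem 1, Corollary 4.4]{SaleSusse}}]\label{thms:TA}
Suppose $\G$ is a graph product, over a finite graph, of finitely generated abelian groups.

Then every subgroup of $\Out(\G)$ is virtually polycyclic or contains $F_2$. In particular,
the Tits Alternative holds for $\Out(\G)$.
\end{thmspecial}

The proof in \cite{SaleSusse} is an induction on the number of vertices, in which
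disconnected graphs are dealt with by Horbez' theorem on free products (Theorem~\ref{thm:Horbez}
below). We use that theorem for the same purpose and do not reprove it. Some input of this
depth is to be expected, since $\Out(F_n)$ is a special case of Theorem~\ref{thms:TA}.

The bulk of the original proof concerns connected graphs. It starts from the generating set
for $\Aut(\G)$ found by Corredor and Gutierrez \cite{CorredorGutierrez}, constructs projection
maps from a pre-order on the vertices, and determines their joint kernel by studying the
automorphisms of an auxiliary graph product over a larger graph. More recently, Fioravanti
obtained the Tits Alternative for the outer automorphism group of any virtually special group,
using a canonical JSJ decomposition over centralizers \cite[Theorem C]{Fioravanti}. We replace
these tools with a direct proof of the following statement, in which $\Gab$ denotes the
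abelianization of $\G$ and $\G_\Lambda$ the graph product over a subgraph $\Lambda$.

\begin{thmspecial}\label{thms:reduction}
Suppose $\G$ is a graph product of non-trivial finitely generated abelian groups over a finite
connected graph $\Gamma$.

Then there are proper induced subgraphs $\Lambda_1,\dots,\Lambda_k$ of $\Gamma$, a finite index
subgroup $\cO$ of $\Out(\G)$, and a homomorphism
\[
\cO\to\Aut(\Gab)\times\prod_{i=1}^k\Out(\G_{\Lambda_i})
\]
whose kernel is finitely generated and abelian.
\end{thmspecial}

When $\Gamma$ is not a join, the $\Lambda_i$ are the maximal joins in $\Gamma$. The
corresponding subgroups are, up to conjugacy, the maximal finitely generated subgroups that
split as direct products, so automorphisms permute their conjugacy classes and we have no need
of generators. An automorphism in the kernel acts on the star of each vertex as a conjugation,
and we show that it is determined, up to an inner automorphism, by the images of the
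conjugating elements in $\Gab$. Torsion requires no separate treatment.

Several of these ideas have appeared before. Restriction to joins was introduced for RAAGs by
Charney, Crisp and Vogtmann \cite{CCV}, and the idea of abelianizing the conjugating elements is
taken from Charney and Vogtmann \cite[Theorem 4.1]{CV09}. The link between maximal joins and
maximal product subgroups of a graph product appears in work of Genevois
\cite[Section 2]{Genevois}, who also describes the automorphism group when $\Gamma$ is a join
\cite[Theorem 1.1]{Genevois}. The facts we need about normalizers and direct products belong to
the theory developed by Antol\'in and Minasyan \cite[Section 3]{AntolinMinasyan} and by Minasyan
and Osin \cite{MinasyanOsin}. We give short proofs of all these facts, so that none of the
results just mentioned is assumed. Our contribution is to show that they suffice for
Theorem~\ref{thms:TA}. We do not recover the explicit generators of the kernel given in
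\cite{SaleSusse}, nor do we address the other theorems of that paper.

Section~\ref{sec:prelim} sets up notation and describes normalizers.
In Section~\ref{sec:products} we locate the subgroups of $\G$ that are direct products.
Theorem~\ref{thms:reduction} is proved in Section~\ref{sec:restriction}, and
Theorem~\ref{thms:TA} is deduced from it in Section~\ref{sec:TA}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}
Throughout, $\Gamma$ is a non-empty finite simplicial graph with vertex set $V$. Subgraphs are
always induced, and we identify them with their vertex sets. For a subgraph $\Lambda$, the
\emph{link} $\lk\Lambda$ consists of the vertices adjacent to all vertices of $\Lambda$, and
the \emph{star} is $\st\Lambda=\Lambda\cup\lk\Lambda$.

A graph is a \emph{join} if its vertices can be split into two non-empty sets, with every
vertex of one adjacent to every vertex of the other. A \emph{maximal join} of $\Gamma$ is a
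subgraph that is maximal, under inclusion, among those that are joins. We call a graph
\emph{irreducible} if it has at least two vertices and is not a join. Note that
\begin{equation}\label{eq:irreducible}
\text{if $\Gamma$ is irreducible and $\emptyset\neq\Lambda\subsetneq\Gamma$, then
$\st\Lambda\neq\Gamma$.}
\end{equation}

\subsection{Graph products}
Fix finitely generated abelian groups $\{G_v\}_{v\in V}$ and let $\G$ be their graph product
over $\Gamma$. Deleting vertices if necessary, we assume each $G_v$ is non-trivial. The
abelianization of $\G$ is $\Gab=\prod_{v\in V}G_v$, and we write $\bar g$ for the image of
$g\in\G$ in it.

For a subgraph $\Lambda$, let $\G_\Lambda$ be the subgroup generated by the $G_v$ with
$v\in\Lambda$. Killing the other vertex groups shows that $\G_\Lambda$ is the graph product
over $\Lambda$, and defines a retraction $r_\Lambda\colon\G\to\G_\Lambda$. It satisfies
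$r_\Lambda(\G_\Delta)=\G_{\Lambda\cap\Delta}$ for every subgraph $\Delta$.

\begin{lem}\label{lem:basic}
Let $\Lambda$ and $\Delta$ be subgraphs of $\Gamma$.
\begin{enumerate}
\item\label{it:intersect} We have $\G_\Lambda\cap\G_\Delta=\G_{\Lambda\cap\Delta}$.
\item\label{it:conj} If $\G_\Lambda$ is conjugate into $\G_\Delta$, then
$\Lambda\subseteq\Delta$.
\item\label{it:clique} If $\Lambda$ is complete, then $\G_\Lambda\cap[\G,\G]=1$.
\item\label{it:inner} If $g\G_\Lambda g^{-1}\leq\G_\Lambda$, then equality holds and
conjugation by $g$ restricts to an inner automorphism of $\G_\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
For \eqref{it:intersect}, apply $r_\Lambda$. For \eqref{it:conj} and \eqref{it:clique}, note
that the image of $\G_\Lambda$ in $\Gab$ is $\prod_{v\in\Lambda}G_v$, and that $\G_\Lambda$ maps
isomorphically onto it when $\Lambda$ is complete. For \eqref{it:inner}, if $x\in\G_\Lambda$
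then $gxg^{-1}=r_\Lambda(gxg^{-1})=r_\Lambda(g)\,x\,r_\Lambda(g)^{-1}$.
\end{proof}

\subsection{Trees and normalizers}
For each vertex $v$, the presentation of $\G$ gives a splitting
\[
\G=\G_{\Gamma\setminus v}\ast_{\G_{\lk v}}\G_{\st v}.
\]
Let $T_v$ be its Bass--Serre tree. Vertex stabilizers in $T_v$ are conjugate to
$\G_{\Gamma\setminus v}$ or $\G_{\st v}$, and edge stabilizers are conjugate to $\G_{\lk v}$.
Our reference for actions on trees is \cite{Serre}.

\begin{defn}
A subgroup $H$ of $\G$ \emph{fills} a subgraph $\Lambda$ if $H\leq\G_\Lambda$ and $H$ is not
conjugate into $\G_\Delta$ for any $\Delta\subsetneq\Lambda$.
\end{defn}

As $\Gamma$ is finite, every subgroup has a conjugate that fills some subgraph. By
Lemma~\ref{lem:basic}\eqref{it:conj}, $\G_\Lambda$ fills $\Lambda$.

\begin{lem}\label{lem:normalizer}
If $H$ fills $\Lambda$, then the normalizer of $H$ is contained in $\G_{\st\Lambda}$.
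\end{lem}

\begin{proof}
Let $v\notin\st\Lambda$. Since $v\notin\Lambda$, the group $H$ fixes the vertex of $T_v$ whose
stabilizer is $\G_{\Gamma\setminus v}$. If it fixed a second vertex, it would fix an edge, so
$gHg^{-1}\leq\G_{\lk v}$ for some $g\in\G$. Applying $r_\Lambda$ would give
\[
r_\Lambda(g)\,H\,r_\Lambda(g)^{-1}\leq\G_{\Lambda\cap\lk v}.
\]
This is impossible, because $v\notin\lk\Lambda$ implies $\Lambda\cap\lk v\subsetneq\Lambda$.
So $H$ has a unique fixed vertex. The normalizer of $H$ must fix it too, and hence lies in
$\G_{\Gamma\setminus v}$. Now intersect over all $v\notin\st\Lambda$, using
Lemma~\ref{lem:basic}\eqref{it:intersect}.
\end{proof}

\begin{cor}\label{cor:centralizer}
For $\Lambda\neq\emptyset$, the centralizer of $\G_\Lambda$ is $\G_\Theta$, where
$\Theta=\bigcap_{v\in\Lambda}\st v$. In particular:
\begin{enumerate}
\item\label{it:center} if $\Gamma$ is irreducible, then $\G$ has trivial center;
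\item\label{it:selfcent} if $\Lambda$ is a maximal complete subgraph, then $\G_\Lambda$ is its
own centralizer.
\end{enumerate}
\end{cor}

\begin{proof}
The group $G_v$ fills $\{v\}$ and is central in $\G_{\st v}$, so its centralizer is
$\G_{\st v}$ by Lemma~\ref{lem:normalizer}. Intersect over $v\in\Lambda$. In
\eqref{it:center}, taking $\Lambda=\Gamma$ gives $\Theta=\emptyset$. In \eqref{it:selfcent} we
have $\Theta=\Lambda$.
\end{proof}

\section{Product subgroups}\label{sec:products}

By a \emph{product subgroup} we mean a finitely generated subgroup of $\G$ that is the direct
product of two non-trivial subgroups. For example, $\G_J$ is a product subgroup whenever $J$ is
a join.

\begin{prop}\label{prop:product}
A product subgroup cannot fill an irreducible subgraph.
\end{prop}

\begin{proof}
Suppose the product subgroup $A\times B$ fills an irreducible subgraph $\Lambda$. Working in
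$\G_\Lambda$, we may assume $\Lambda=\Gamma$.

We claim that if $L$ fills $\Gamma$, then so does every non-trivial normal subgroup $N$ of $L$.
Indeed, after conjugating both groups, $N$ fills a non-empty subgraph $\Delta$. By
Lemma~\ref{lem:normalizer} we have $L\leq\G_{\st\Delta}$. Thus $\st\Delta=\Gamma$, and
$\Delta=\Gamma$ by \eqref{eq:irreducible}.

In particular, both $A$ and $B$ fill $\Gamma$. Choose any $v\in V$. Since $\Gamma\setminus v$
and $\st v$ are proper subgraphs, a subgroup that fills $\Gamma$ fixes no vertex of $T_v$. As
$A$ is finitely generated, it therefore contains an element $a$ acting hyperbolically on $T_v$
\cite[Section I.6.5]{Serre}.

Let $L=\langle a\rangle\times B$. This group fills $\Gamma$, because $B$ does. It centralizes
$a$, so it acts on the axis of $a$ by translations, giving a homomorphism $L\to\Z$. The kernel
$N$ is non-trivial, since no subgroup of $\Z$ is a direct product of two non-trivial groups. By
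the claim, $N$ fills $\Gamma$. But $N$ fixes every vertex of the axis, a contradiction.
\end{proof}

\begin{cor}\label{cor:joins}
If $\Gamma$ is connected and has at least two vertices, then $\Aut(\G)$ permutes the conjugacy
classes of the subgroups $\G_J$, where $J$ ranges over the maximal joins of $\Gamma$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:product}, any product subgroup is conjugate into $\G_\Lambda$, where
$\Lambda$ is a join or a single vertex. Every vertex lies on an edge, and an edge is a join, so
in both cases $\Lambda$ lies in a maximal join.

Let $\phi\in\Aut(\G)$ and let $J$ be a maximal join. Then $\phi(\G_J)$ is a product subgroup.
Composing $\phi$ with an inner automorphism, we may assume $\phi(\G_J)\leq\G_{J'}$ for a maximal
join $J'$. As $\phi^{-1}(\G_{J'})$ is also a product subgroup, we have
\[
\G_J\leq\phi^{-1}(\G_{J'})\leq g\G_{J''}g^{-1}
\]
for some $g\in\G$ and some maximal join $J''$. Lemma~\ref{lem:basic}\eqref{it:conj} and the
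maximality of $J$ give $J''=J$. By Lemma~\ref{lem:basic}\eqref{it:inner}, applied to $g^{-1}$,
both inclusions are then equalities. Hence $\phi(\G_J)=\G_{J'}$.
\end{proof}

\section{The amalgamated restriction}\label{sec:restriction}

In this section we prove Theorem~\ref{thms:reduction}, so $\Gamma$ is assumed to be connected.
There are two cases, according to whether or not $\Gamma$ is irreducible.

\subsection{When $\Gamma$ is irreducible}
Let $\Lambda_1,\dots,\Lambda_k$ be the maximal joins of $\Gamma$. They are proper subgraphs.
The star of any vertex is a join, so it is contained in one of them.

By Corollary~\ref{cor:joins}, the outer automorphisms that preserve the conjugacy class of every
$\G_{\Lambda_i}$ form a finite index subgroup $\cO$ of $\Out(\G)$. For each $i$, an element of
$\cO$ has a representative that preserves $\G_{\Lambda_i}$. By
Lemma~\ref{lem:basic}\eqref{it:inner}, the restrictions of two such representatives differ by an
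inner automorphism of $\G_{\Lambda_i}$. We therefore have a homomorphism
\[
R\colon\cO\to\prod_{i=1}^k\Out(\G_{\Lambda_i}).
\]
The next result proves Theorem~\ref{thms:reduction} in this case, with the trivial map to
$\Aut(\Gab)$.

\begin{prop}\label{prop:kernel}
The kernel $K$ of $R$ is a quotient of a subgroup of $\Gab^V$. In particular, it is finitely
generated and abelian.
\end{prop}

\begin{proof}
Let $\phi$ represent an element of $K$. On each $\G_{\Lambda_i}$ it agrees with an inner
automorphism of $\G$. So there is a family $(g_v)_{v\in V}$ in $\G$ such that
\[
\phi(x)=g_vxg_v^{-1}\quad\text{for all $v\in V$ and $x\in\G_{\st v}$.}
\]
We call any such family a \emph{system of conjugators} for $\phi$. Its existence shows that
$\phi$ acts trivially on $\Gab$.

Let $S\subseteq K\times\Gab^V$ be the set of all pairs $\big(\Phi,(\bar g_v)\big)$ for which
$(g_v)$ is a system of conjugators for some representative of $\Phi$. If $(g_v)$ and $(h_v)$ are
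systems for $\phi$ and $\psi$, then $(\phi(h_v)g_v)$ is a system for $\phi\psi$, and
$(\phi^{-1}(g_v^{-1}))$ is one for $\phi^{-1}$. Since $\phi$ acts trivially on $\Gab$, it
follows that $S$ is a subgroup. It projects onto $K$, so it is enough to show that its
projection to $\Gab^V$ is injective.

Suppose, then, that $\phi$ has a system of conjugators with every $g_v\in[\G,\G]$. Given
adjacent vertices $u$ and $v$, choose a maximal complete subgraph $\Delta$ containing both. As
$\Delta\subseteq\st u\cap\st v$, the element $g_u^{-1}g_v$ centralizes $\G_\Delta$. By
Corollary~\ref{cor:centralizer}\eqref{it:selfcent} and Lemma~\ref{lem:basic}\eqref{it:clique},
\[
g_u^{-1}g_v\in\G_\Delta\cap[\G,\G]=1.
\]
Since $\Gamma$ is connected, all the $g_v$ are equal, and so $\phi$ is inner.
\end{proof}

\subsection{When $\Gamma$ is a join or a single vertex}
Consider the connected components of the complement graph of $\Gamma$. Let
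$\Lambda_1,\dots,\Lambda_k$ be the subgraphs of $\Gamma$ spanned by the components with at least
two vertices (possibly $k=0$), and let $\Lambda_0$ consist of the remaining vertices. Then
$\Lambda_0$ is complete, and $\Lambda_1,\dots,\Lambda_k$ are irreducible, hence proper. Writing
$Z=\G_{\Lambda_0}$ and $Q_i=\G_{\Lambda_i}$, we have
\[
\G=Z\times Q_1\times\dots\times Q_k.
\]
Each $Q_i$ has trivial center by Corollary~\ref{cor:centralizer}\eqref{it:center}, and is
directly indecomposable by Proposition~\ref{prop:product}. Thus $Z$ is the center of $\G$, and
$\Aut(\G)$ acts on $Q=\G/Z=Q_1\times\dots\times Q_k$.

\begin{lem}\label{lem:factors}
Every automorphism $\alpha$ of $Q$ permutes the factors $Q_1,\dots,Q_k$.
\end{lem}

\begin{proof}
The factor $Q_j$ is the centralizer in $Q$ of the other factors, so $\alpha(Q_j)$ is also a
centralizer. A centralizer in a direct product is the product of its intersections with the
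factors. As $\alpha(Q_j)$ is directly indecomposable, it lies in a single factor $Q_i$. The same
argument gives $\alpha^{-1}(Q_i)\leq Q_l$ for some $l$. Then $Q_j\leq Q_l$, so $l=j$ and
$\alpha(Q_j)=Q_i$.
\end{proof}

Let $\cO$ be the finite index subgroup of $\Out(\G)$ that induces the trivial permutation of the
factors of $Q$. The following completes the proof of Theorem~\ref{thms:reduction}.

\begin{prop}\label{prop:join}
The homomorphism $\cO\to\Aut(\Gab)\times\prod_{i=1}^k\Out(Q_i)$ given by the actions on $\Gab$
and $Q$ is injective.
\end{prop}

\begin{proof}
An element of the kernel induces an inner automorphism of each $Q_i$, and hence of $Q$. So it
has a representative $\phi$ acting trivially on both $Q=\G/Z$ and $\Gab$. For all $x\in\G$ we
then have $x^{-1}\phi(x)\in Z\cap[\G,\G]$, which is trivial by
Lemma~\ref{lem:basic}\eqref{it:clique}.
\end{proof}

\section{The Tits Alternative}\label{sec:TA}

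Say that a group \emph{satisfies \textup{(TA)}} if each of its subgroups is virtually polycyclic
or contains $F_2$. The class of virtually polycyclic groups is closed under subgroups, finite
index supergroups and extensions \cite[Chapter 1]{Segal}. The same is therefore true of (TA),
because a group without free subgroups of rank two has none in its subgroups or quotients.

A subgroup of $\GL(n,\Z)$ that does not contain $F_2$ is virtually solvable by Tits' theorem
\cite{Tits}, and solvable subgroups of $\GL(n,\Z)$ are polycyclic by a theorem of Mal'cev
\cite[Chapter 2]{Segal}. So $\GL(n,\Z)$ satisfies (TA). The action of $\Aut(\Gab)$ on $\Gab$
modulo torsion has finite kernel, so $\Aut(\Gab)$ satisfies (TA) as well.

\subsection{Free products}
We use Horbez' theorem for the class of virtually polycyclic groups.

\begin{thm}[Horbez {\cite[Theorem 6.1]{Horbez}}]\label{thm:Horbez}
Let $G=G_1\ast\dots\ast G_n\ast F$ be finitely generated, where $F$ is free and each $G_i$ is
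non-trivial, freely indecomposable and not isomorphic to $\Z$. If $G_i$ and $\Out(G_i)$ satisfy
\textup{(TA)} for every $i$, then $\Out(G)$ satisfies \textup{(TA)}.
\end{thm}

To apply it we need two known facts, the first of which is a special case of
\cite[Theorem A]{AntolinMinasyan}. We include their proofs.

\begin{lem}\label{lem:factors ok}
The group $\G$ satisfies \textup{(TA)}. If $\Gamma$ is connected, then $\G$ is freely
indecomposable.
\end{lem}

\begin{proof}
Pick $v\in V$ and let $N$ be the kernel of $r_{\Gamma\setminus v}$. This normal subgroup meets
$\G_{\Gamma\setminus v}$ trivially, and meets $\G_{\st v}=G_v\times\G_{\lk v}$ in $G_v$. Hence
any $H\leq N$ acts on $T_v$ with trivial edge stabilizers and finitely generated abelian vertex
stabilizers. By Bass--Serre theory, $H$ is a free product of finitely generated abelian groups,
so it is finitely generated abelian, is infinite dihedral, or contains $F_2$. Thus $N$ satisfies
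(TA). As $\G/N\cong\G_{\Gamma\setminus v}$, so does $\G$, by induction on $|V|$.

Now let $\Gamma$ be connected. If it is a single vertex, then $\G$ is abelian and so freely
indecomposable. Otherwise, consider the Bass--Serre tree of a free product decomposition of
$\G$. For each edge $uv$ of $\Gamma$, the group $G_u\times G_v$ is abelian and not infinite
cyclic, so it fixes a vertex of the tree by Kurosh's subgroup theorem. A non-trivial subgroup
fixes at most one vertex. Since $\Gamma$ is connected, all the $G_v$ fix the same vertex, and
the decomposition is trivial.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thms:TA}]
We show that $\Out(\G)$ satisfies (TA) by induction on $|V|$. Assume this is known for
$\Out(\G_\Lambda)$ whenever $\Lambda$ is a proper subgraph of $\Gamma$.

Suppose $\Gamma$ is connected, which includes the base case of a single vertex. The target of
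the homomorphism in Theorem~\ref{thms:reduction} is a finite product of groups satisfying (TA),
and its kernel is finitely generated and abelian. So $\cO$ satisfies (TA), and hence so does
$\Out(\G)$.

Suppose $\Gamma$ is disconnected. Then $\G$ is the free product of the groups $\G_\Lambda$, as
$\Lambda$ ranges over the components of $\Gamma$. By Lemma~\ref{lem:factors ok} each
$\G_\Lambda$ is freely indecomposable and satisfies (TA), and by induction $\Out(\G_\Lambda)$
satisfies (TA). Collecting the infinite cyclic factors into a free group $F$, we conclude by
Theorem~\ref{thm:Horbez}.
\end{proof}

\end{document}
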